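\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem*{maintheorem}{Theorem}
\newtheorem*{embtheorem}{Embedding Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{mainlemma}{Lemma}

\title[Concordance to the Hopf link]{Concordance to the Hopf link by blowing up and down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis proved that two component links with trivial Alexander polynomial are topologically concordant to the Hopf link. We prove this by blowing up, changing basis, and blowing down, with no use of bordism groups or surgery obstructions.
\end{abstract}
\maketitle

Consider a locally flat link $L\subset S^3$ of two components, with exterior $E_L$, and put $\Lambda=\Z[s^{\pm1},t^{\pm1}]$. The Alexander polynomial of $L$ is one exactly when the Alexander module $H_1(E_L;\Lambda)$ is zero, and Torres's formula then gives linking number $\pm1$. A {\em concordance} from $L_0$ to $L_1$ is a pair of disjoint locally flat annuli in $S^3\times I$, each running from a component of $L_0\times 0$ to a component of $L_1\times 1$.

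\begin{maintheorem}[Davis \cite{D}]
If $L$ has two components and its Alexander polynomial is one, then there is a concordance from the Hopf link to $L$.
\end{maintheorem}

Davis's proof completes a program of Hillman \cite[Section 7.6]{Hil}. It sets up a surgery problem using $\Omega_3^{\mathrm{fr}}(T^2)$, the $J$-homomorphism and the Arf invariants of the components. It then identifies the obstruction by Shaneson's calculation of $L_4(\Z[\Z^2])$ \cite{Sh}, and cancels it using the $E_8$-manifold and a torus of Arf invariant one. None of these ingredients occurs below. We use Freedman's theory to embed one family of spheres and to recognize $S^3\times I$. The remaining input is a fact about hermitian matrices, which we prove directly.

The closest precedent is the work of Garoufalidis and Teichner \cite{GT}, who removed surgery theory from Freedman's theorem on Alexander polynomial one knots by a different method, based on Seifert surfaces. Our starting point, a matrix obtained from crossing changes, goes back to Levine \cite{L}; see also Borodzik and Friedl \cite{BF}. The theorem fails smoothly, even for links with unknotted components \cite{CKRS}.

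\section{Proof of Theorem}

Crossing changes give a concordance from the Hopf link to $L$ in a blow-up of $S^3\times I$. The exceptional spheres meet this concordance. We find new ones that miss it, and blow those down.

\subsection*{Blowing up}
Unknot the first component of $L$ by changing its self-crossings. As the linking number is $\pm1$, the second component is now homotopic, in the complement of the first, to a meridian. So $L$ is obtained from the Hopf link $H$ by self-crossing changes. As usual, we make these simultaneously, by $\pm1$-surgeries on the boundaries $c_1,\dots,c_n$ of disjoint disks. Each disk is pierced twice, in opposite directions, by one component of $H$, and misses the other.

Let $\widehat W$ be $S^3\times I$ with the corresponding 2-handles attached along the $c_i\times 1$. It is a simply connected cobordism between two 3-spheres, in which the annuli $H\times I$ run from $H$ to $L$. The disks and the cores of the handles form disjoint {\em exceptional spheres} of square $\pm1$, which give a basis of $H_2(\widehat W)$.

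The exterior $W\subset\widehat W$ of the annuli is $E_H\times I$ with the same handles attached. Each $c_i$ is null-homologous, hence null-homotopic, in $E_H=T^2\times I$. Therefore
$$
W\simeq T^2\vee S^2\vee\dots\vee S^2,\qquad \pi_1(W)=\Z^2,\qquad \pi_2(W)=H_2(W;\Lambda)=\Lambda^n,
$$
with a basis that maps to the exceptional basis of $H_2(\widehat W)$. Let $A=A(s,t)$ be the matrix of the intersection form $\lambda$ on $\pi_2(W)$. It is hermitian for the involution $\bar s=s^{-1}$, $\bar t=t^{-1}$, and $A(1,1)$ is diagonal with entries $\pm1$.

The pair $(W,E_H)$ has only 2-cells, and the universal cover of $E_H$ is contractible. So Poincar\'e duality identifies $H_2(W,E_L;\Lambda)$ with the dual of $H_2(W,E_H;\Lambda)=H_2(W;\Lambda)$, and the first map in the exact sequence
$$
H_2(W;\Lambda)\to H_2(W,E_L;\Lambda)\to H_1(E_L;\Lambda)\to 0
$$
with the adjoint of $\lambda$. Since the Alexander module is zero, $A$ is invertible.

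\subsection*{Changing basis}
Call an invertible hermitian matrix over $\Lambda$ a {\em form}. Write $A\sim B$ if the forms $A$ and $B$ become congruent after $1\times 1$ blocks $(\pm1)$ are added to each. The following is proved in Section 2.

\begin{proposition}
Every form $A$ satisfies $A\sim A(1,1)$.
\end{proposition}

Connected sum with $\pm\CP^2$ inside $W$ adds a block $(\pm1)$ to $A$ and an exceptional sphere to $\widehat W$. So we may assume that $P^*AP$ is an integer matrix for some $P\in GL_n(\Lambda)$. Replacing $P$ by $P\cdot P(1,1)^{-1}$, we get $P(1,1)=1$ and $P^*AP=A(1,1)$. Thus $\pi_2(W)$ has a basis $x_1,\dots,x_n$ with
$$
\lambda(x_i,x_j)=\pm\delta_{ij}
$$
which still maps to the exceptional basis of $H_2(\widehat W)=\pi_2(\widehat W)$.

\subsection*{Blowing down}
We use the following consequence of the disk embedding theorem, due to Freedman and Quinn \cite[10.5]{FQ} and Stong \cite{St}. Whitney disks are understood to be framed and immersed, with disjointly embedded boundaries and with interiors transverse to the spheres.

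\begin{embtheorem}
Let $M$ be a compact connected oriented 4-manifold whose fundamental group $\pi$ is free abelian, possibly trivial. Let $x_1,\dots,x_n$ be a $\Z[\pi]$-basis of $\pi_2(M)$ with $\lambda(x_i,x_j)=\pm\delta_{ij}$, represented by generically immersed spheres all of whose intersections and self-intersections are paired by Whitney disks. Let $k$ be the total number of intersections of the interiors of these disks with the spheres. Then the $x_i$ can be represented by disjoint locally flat embedded spheres if and only if $k$ is even.
\end{embtheorem}

(This is a special case of \cite[Theorems 1.2, 1.6 and 1.9]{KPRT}. The group $\pi$ is good, and the $\pm x_i$ are algebraic duals. The family is $b$-characteristic because it consists of spheres, $\sum x_i$ is characteristic on spherical classes, and $\pi$ has no 2-torsion. The parity of $k$ is the Kervaire--Milnor invariant.)

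Represent our classes $x_i$ by immersed spheres in $W$. Since $\lambda(x_i,x_i)$ is an integer and $\Z^2$ has no 2-torsion, their self-intersection numbers are supported at the identity element, and can be made zero by adding cusps. All double points can then be paired by Whitney disks in $W$. Now apply the Embedding Theorem twice to these same spheres and disks. In $\widehat W$ the classes are represented by the exceptional spheres, so $k$ is even. Hence the $x_i$ are represented by disjoint embedded spheres in $W$.

These spheres have normal bundles \cite[9.3]{FQ} of Euler number $\pm1$, so their tubular neighborhoods are bounded by 3-spheres. Replace each neighborhood by a 4-ball. This does not touch the annuli, and it turns $\widehat W$ into a simply connected cobordism between 3-spheres with $H_2=0$. By the four-dimensional Poincar\'e conjecture and annulus theorem \cite{FQ}, this cobordism is homeomorphic to $S^3\times I$. The annuli are the required concordance. \qed

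\section{Proof of Proposition}

Put $R=\Z[s^{\pm1}]$ and $J=\smat{0}{1}{-1}{0}$. We quote two classical facts. Finitely generated projective $R$-modules are free \cite{Sw}, and $Sp_{2n}(\Z)$ is generated by $J$ and matrices preserving $\Z^n\oplus0$ \cite[Chapter II, \S5]{M}.

A {\em lattice} will mean a finitely generated free abelian group $U$ with a unimodular skew-symmetric pairing $\omega$. Extend $\omega$ sesquilinearly to $U_R=U\otimes R$. A {\em lagrangian} of $U$ or $U_R$ is a submodule, spanned by half of a basis, on which $\omega$ vanishes. Every lattice has a symplectic basis, and so is the direct sum of two lagrangians. A lagrangian of $U_R$ is {\em constant} if it is induced from one of $U$. Two lagrangians are {\em connected} if they are joined by a finite sequence of lagrangians, each complementary to the next.

\begin{mainlemma}
Let $G$ and $G'$ be complementary lagrangians of $V=U_R$, and let $D$ be a constant lagrangian. Then for some lattice $U'$ and some constant lagrangian $K$ of $U'_R$, the lagrangians $G\oplus K$ and $D\oplus K$ are connected.
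\end{mainlemma}

\begin{proof}
Any two constant lagrangians are connected, since $Sp_{2n}(\Z)$ permutes them transitively and each generator takes $\Z^n\oplus0$ to itself or to a complement. So it is enough to connect $G\oplus K$ to some constant lagrangian.

Take a basis of $G$ and the dual basis of $G'$, and multiply both by one power of $s$ so that they lie in $U[s]$. Let $N_1\subset G$ and $N_2\subset G'$ be their integer spans, and let $N$ be the lattice $N_1\oplus N_2$. For the $\Z$-valued pairing given by the constant term of $\omega$, the group $V$ is the orthogonal sum of the $s^jU$, and also of the $s^jN$. As $N[s]\subset U[s]$, it follows that
$$
U[s]=S\perp N[s],\qquad\text{where } S=U[s]\cap s^{-1}N[s^{-1}].
$$
The elements of $S$ have bounded degree. So $S$ is an orthogonal summand of some $U\perp\dots\perp s^dU$, and is a lattice. Write $S=S_1\oplus S_2$ as a sum of lagrangians. Using $U[s]=U\perp sU[s]$ and $N[s]=N\perp sN[s]$, we get two descriptions of the orthogonal complement $T$ of $sN[s]$ in $U[s]$:
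$$
T=U\perp\sigma S=N\perp S.
$$
Here $\sigma\colon S\to T$ is multiplication by $s$ in $V$. From now on, $sy$ denotes scalar multiplication in $T_R=T\otimes_\Z R$, which contains $V=U_R$.

Let $U'=\sigma S\perp S^-$, where $S^-$ is $S$ with its pairing negated. Then $U\perp U'=T\perp S^-$, and $T_R\times S^-_R$ has the three lagrangians
\begin{align*}
G_1&=G\oplus K,\qquad\text{where } K=\{(\sigma y,y): y\in S_R\},\\
G_2&=(N_2)_R\oplus\{(sy,y): y\in S_R\},\\
G_3&=(N_1\oplus S_1)_R\times(S_2)_R.
\end{align*}
The last is constant and is complementary to $G_2$. It remains to show that $G_1+G_2$ is everything, since the sum is then direct by rank.

Let $\epsilon\colon T_R\to V$ be the $R$-linear extension of the inclusion $T\subset U[s]\subset V$. We claim that $x\equiv\epsilon(x)$ modulo $G_1+G_2$ for all $x\in T_R$. It suffices to treat $x\in T$, by induction on its degree in $U[s]$. Write $x=u+\sigma y$ with $u\in U$ and $y\in S\subset T$. Then $y$ is zero or has smaller degree than $x$, and $\sigma y-sy\in G_1+G_2$, so
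$$
x\equiv u+sy\equiv u+s\,\epsilon(y)=\epsilon(x).
$$
By the claim, $G_1+G_2$ contains $\epsilon((N_2)_R)=G'$. So it contains $G\oplus G'=V$, and by the claim again it contains $T_R$. Finally, it projects onto $S_R^-$.
\end{proof}

We turn to the Proposition. It suffices to show that every form $A$ is equivalent to one not involving $t$. Setting $t=1$ in that equivalence then gives $A(s,t)\sim A(s,1)$, and by symmetry $A(s,1)\sim A(1,1)$. We write $0$ for the empty form, and begin with an observation.

\medskip
\noindent$(*)$ {\em If a form $A$ vanishes on the span of half of a basis, then $A\sim0$.}
\medskip

Indeed, $A$ is congruent to some $\smat{0}{1}{1}{B}$. Write $B=C+C^*+B'$, where $B'$ is diagonal with entries $0$ and $1$. A change of basis removes $C+C^*$, leaving a sum of blocks $\smat0111$ and $\smat0110$. The first is congruent to $(1)\oplus(-1)$, and the sum of the second with $(1)$ is congruent to $(1)\oplus(1)\oplus(-1)$. This proves $(*)$. In particular $B\oplus-B\sim0$ for every form $B$, so $A\oplus-B\sim0$ implies $A\sim B$.

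\subsection*{Step 1: Linearize}
Row and column operations, together with $(*)$, give
$$
B+XY^*+YX^*\ \sim\ \begin{pmatrix}B&X&Y\\X^*&0&-1\\Y^*&-1&0\end{pmatrix}
$$
whenever the left side is a form. If the top term of $A$ is $A_dt^d$ with $d\ge2$, take $X=A_dt^{d-1}$, $Y=t^{-1}$ and $B=A-XY^*-YX^*$. This lowers the degree in $t$. So, with $\tau=1-t$, we may assume that $A=A_0+\bar\tau C+\tau C^*$, where $A_0$ and $C$ are $n\times n$ matrices over $R$. Note that $A_0=A(s,1)$ is invertible. Now take $B=A_0$, $X=C$ and $Y=\tau$, and use $A_0$ to clear its block row and column. We obtain
$$
A\sim A_0\oplus-F,\qquad F=\begin{pmatrix}\alpha&1+\tau\beta\\1+\bar\tau\beta^*&\tau\bar\tau\gamma\end{pmatrix},
$$
where $\alpha=C^*A_0^{-1}C$, $\beta=C^*A_0^{-1}$ and $\gamma=A_0^{-1}$ have entries in $R$. We must show that $F\sim0$.

\subsection*{Step 2: Attach a form to each lagrangian}
Put $z=1/\tau$, so that $\bar z=1-z$. Dividing the last $n$ basis vectors by $\tau$ turns $F$ into
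$$
h=\theta+zJ,\qquad\text{where } \theta=\begin{pmatrix}\alpha&\beta\\\beta^*+1&\gamma\end{pmatrix}.
$$
Let $V=R^{2n}$, with $\omega(x,y)=x^*Jy$. For a lagrangian $D$ of $V$, let $F_D$ be the restriction of $h$ to
$$
V_D=\{x\in V[t^{\pm1}] : x|_{t=1}\in D\}.
$$
It takes values in $\Lambda$, because $\omega$ is divisible by $\tau$ on $V_D$. To get a basis of $V_D$, extend a basis of $D$ to one of $V$ and multiply the added vectors by $\tau$. Hence $\det F_D$ is a unit times $\det F$, and $F_D$ is a form. For $D_0=R^n\oplus0$ we recover $F_{D_0}=F$.

Suppose that $D$ and $D'$ are complementary. The map
$$
V_D\oplus V_{D'}\to V[t^{\pm1}],\qquad (x,y)\mapsto x-y,
$$
is onto, so its kernel $\{(x,x):x\in\tau V[t^{\pm1}]\}$ is spanned by half of a basis. The form $F_D\oplus-F_{D'}$ vanishes there, so $F_D\sim F_{D'}$ by $(*)$. Thus {\em connected lagrangians give equivalent forms}.

\subsection*{Step 3: Find a lagrangian whose form is trivial}
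Put $e=J\theta$, so that $h=J(z-e)$. The identity $\theta^*-\theta=J$ says that
$$
\omega(ex,y)=\omega(x,(1-e)y).
$$
The polynomial $\det(1-\tau e)=(-t)^n\det F$ is a unit of $\Lambda$ and equals $1$ at $t=1$. So it is $t^m$ for some $0\le m\le 2n$, and the characteristic polynomial of $e$ is
$$
\det(z-e)=z^{2n}t^m=z^{2n-m}(z-1)^m.
$$
By Cayley--Hamilton, $V$ is a direct sum $G\oplus G'$ of $e$-invariant submodules, with $e$ nilpotent on $G$ and $1-e$ nilpotent on $G'$. On $G$ the operator $e$ is nilpotent while its adjoint $1-e$ is invertible, so $\omega$ vanishes on $G$. Likewise it vanishes on $G'$. These two summands are free and are dual under $\omega$, so they are lagrangians. Since $eG\subset G$, the pairing $h(x,y)=\omega(x,(z-e)y)$ also vanishes on $G$. Hence $F_G\sim0$ by $(*)$.

Now take $U'$ and $K$ from the Lemma, applied to $G$, $G'$ and $D_0$. Choose a symplectic basis of $U'$ whose first half spans $K$, and enlarge $h$ by the block $\smat{0}{z}{\bar z}{0}$ on $U'_R$. This block is the case $\alpha=\beta=\gamma=0$ of Step 2, and its form on $K$ is $\smat0110\sim0$. Applying Step 2 to the enlarged $h$ gives
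$$
F=F_{D_0}\sim F_{D_0\oplus K}\sim F_{G\oplus K}\sim F_G\sim0.
$$
This proves the Proposition. \qed

\bigskip

\noindent{\bf Dialogue} A reader of \cite{D} might have two questions.
\medskip

\noindent{\em Reader}: What became of the $\Z_2$ in $L_4(\Z[\Z^2])$, which stopped Hillman and which Davis had to cancel?
\medskip

\noindent{\em Author}: Informally, it is the Arf invariant of a quadratic refinement on the lattice $S$. Once blow-ups are allowed there is no refinement to respect, and any lagrangians $S_1$ and $S_2$ will do. The price is that our spheres have no framed duals, which is why the parity of $k$ appears. That parity can be read off in $\widehat W$, where the classes have been embedded all along.
\medskip

\noindent{\em Reader}: How much of the algebra is borrowed?
\medskip

\noindent{\em Author}: I claim no novelty for the statement of the Proposition. It belongs with the splitting theorems for Laurent extensions of Shaneson \cite{Sh}, of Novikov and Ranicki (see \cite{R}), and, for symmetric forms, of Milgram and Ranicki \cite{MR}. Anyone willing to grant it, as \cite{D} grants Shaneson's theorem, can stop after Section 1. In the proof, Step 1 is Higman's trick \cite{Hig}, and $F$ is modeled on the matrix that Ko and Borodzik--Friedl attach to a Seifert matrix (see \cite{BF}). The splitting in Step 3 is that of Bass, Heller and Swan \cite{BHS}, and $S$ is the state space of linear systems theory. What this note contributes is the short assembly of these devices, and the observation that the Proposition yields the concordance by blowing down.

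\end{document}
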